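\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\G{\Gamma_k^+}
\def\Gb{\overline{\Gamma_k^+}}
\def\Sb{\overline{\mathcal S}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp range and the optimal regularity for the Gursky-Streets equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
{Abstract}
\end{center}

He, Xu and Zhang solved the Gursky-Streets equation with uniform $C^{1,1}$ estimates for $2k\le n$. We show that this range is sharp on every manifold. For all $2\le k\le n$ the Dirichlet problem has exactly one viscosity solution, which is Lipschitz. When $2k>n$ this solution is not $C^1$, for generic boundary data and all small right-hand sides. When $2k\le n$ we prove $C^{1,1}$ regularity for every $f\geq 0$ with $f^{1/k}\in C^{1,1}$, and we show that neither the exponent $1/k$ nor the class $C^{1,1}$ can be improved. The same regularity holds for $2k>n$ if the two endpoints are close and $f$ is small.

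\section{Introduction}

Throughout, $(M^n,g)$ is a closed connected Riemannian manifold, $n\ge3$, and $2\le k\le n$. Let $\G$ be the cone of symmetric $2$-tensors on which $\sigma_1,\dots,\sigma_k$ are positive. We assume that the Schouten tensor $A$ of $g$ lies in $\G$. The Schouten tensor of $e^{-2u}g$ is
\[
A_u=A+\nabla^2u-N(\nabla u),\qquad N(Y):=\tfrac12|Y|^2g-Y\otimes Y .
\]
A smooth function $u$ is \emph{admissible} if $A_u\in\G$, and $\cC_k^+$ denotes the set of such functions. For $u_0,u_1\in\cC_k^+$ and $f\ge0$ we consider, on $X=[0,1]\times M$, the problem
\begin{equation}\label{GS}
u_{tt}\sigma_k(A_u)-\langle T_{k-1}(A_u),\nabla u_t\otimes\nabla u_t\rangle=f,\qquad u(0,\cdot)=u_0,\quad u(1,\cdot)=u_1,
\end{equation}
where $T_{k-1}$ is the Newton transformation. For $f=0$, $n=4$ and $k=2$, this is the geodesic equation with which Gursky and Streets \cite{GS} proved uniqueness for the $\sigma_2$-Yamabe problem.

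Gursky and Streets obtained uniform $C^1$ bounds for a perturbation of \eqref{GS}. He \cite{He} proved uniform $C^{1,1}$ bounds for $k=2$, $n\ge4$, and pointed out that his method breaks down for $n=3$. The main theorem of He, Xu and Zhang \cite{HXZ} gives a smooth solution whenever $2k\le n$ and $f$ is smooth and positive. Their $C^{1,1}$ bound depends on $\sup f^{-1}(|\nabla f|+|f_t|+|f_{tt}|+|\Delta f|)$, so it covers $f\equiv0$ in the limit but does not allow $f$ to vanish on only part of $X$. Huang, Sui and Xie \cite{HSX} treated a family of modified equations. For \eqref{GS} itself, their second order estimates and their uniqueness theorem again require $2k\le n$, while for every $k$ and smooth $f\ge0$ they construct a Lipschitz viscosity solution. For $k=1$, which we leave aside, see \cite{CH,Chu}.

The natural question is whether the theorem of \cite{HXZ} holds for all $k\le n$. We show that it does not, and we find the optimal regularity on both sides of the threshold $2k=n$.

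We first fix the notion of solution. Put
\[
R[u]=\begin{pmatrix}u_{tt}&\nabla u_t\\ \nabla u_t&A_u\end{pmatrix},\qquad
F_k(R)=a\,\sigma_k(r)-\langle T_{k-1}(r),p\otimes p\rangle\quad\text{for } R=\begin{pmatrix}a&p\\ p&r\end{pmatrix},
\]
and $\cS=\{R: r\in\G,\ F_k(R)>0\}$. Let $f\geq 0$ be continuous. A function $u\in C^0(X)$ is a \emph{subsolution} if $R[\phi]\in\Sb$ and $F_k(R[\phi])\ge f$ at each interior local maximum of $u-\phi$, for all $\phi\in C^2$. It is a \emph{supersolution} if $R[\phi]\notin\cS$ or $F_k(R[\phi])\le f$ at each interior local minimum of $u-\phi$. A \emph{solution} is both, and takes the prescribed boundary values. Classical solutions with $A_u\in\G$ are solutions in this sense. A $C^{1,1}$ function with the right boundary values is a solution exactly when $R[u]\in\Sb$ and $F_k(R[u])=f$ almost everywhere. The geodesics constructed in \cite{HXZ} are of this kind.

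\begin{thm}\label{T1}
Let $2\le k\le n$. Let $f\ge0$ be continuous, with $f^{1/(k+1)}$ Lipschitz in $x$, uniformly in $t$. For all $u_0,u_1\in\cC_k^+$, problem \eqref{GS} has exactly one solution, and this solution is Lipschitz on $X$.
\end{thm}

In view of \cite{HSX}, the main new point here is uniqueness for $2k>n$. Our principal result says that in this range Lipschitz regularity is all one can expect.

\begin{thm}\label{T2}
Let $2k>n$. There is a set $\cU\subset\cC_k^+\times\cC_k^+$, open in the $C^0$ topology and dense in the $C^1$ topology, with the following property. For each $(u_0,u_1)\in\cU$ there is $s_0>0$ such that, for every continuous $f$ with $0\le f\le s_0$, no solution of \eqref{GS} belongs to $C^1((0,1)\times M)$.
\end{thm}

Thus, on any given $(M,g)$, the conclusion of \cite[Theorem 1]{HXZ} holds \emph{if and only if} $2k\le n$. In particular it fails for $n=3$, $k=2$. It also fails for $k=n$, although $F_n$ is the Monge-Amp\`ere operator (compare the last section of \cite{CH}).

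On the positive side, we allow $f$ to vanish, and we obtain smooth solutions for $2k>n$ when the data are small.

\begin{thm}\label{T3}
Let $u_0,u_1\in\cC_k^+$ and $f\ge0$, with $f^{1/k}\in C^{1,1}(X)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $2k\le n$;
\item[(b)] $\|u_1-u_0\|_{C^4}+\|f^{1/k}\|_{C^{1,1}}\le\eta_0$, where $\eta_0>0$ depends only on $g,k,u_0$.
\end{enumerate}
Then the solution of \eqref{GS} satisfies $\|u\|_{C^{1,1}(X)}\le C(g,k,u_0,u_1,\|f^{1/k}\|_{C^{1,1}})$. If $f$ is smooth and positive, then $u$ is smooth and $A_u\in\G$.
\end{thm}

\begin{thm}\label{T4}
Let $2k\le n$.
\begin{enumerate}
\item[(i)] On every $(M,g)$ there are $u_0,u_1\in\cC_k^+$ for which the solution with $f=0$ is not $C^2$ in $(0,1)\times M$.
\item[(ii)] On the round sphere, for each $\theta>1/k$, there is $f\ge0$ with $f^\theta\in C^2(X)$ for which the solution with $u_0=u_1=0$ is not $C^{1,1}$.
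\end{enumerate}
\end{thm}

Since $F_k$ has degree $k+1$, the hypothesis on $f$ in Theorem \ref{T3} is the counterpart of the condition of Guan, Trudinger and Wang \cite{GTW} for the Monge-Amp\`ere equation. That condition is optimal by an example of Wang \cite{Wang}, and it was recently extended to Hessian equations in \cite{JWYY}. Theorem \ref{T4}(i) is the conformal analogue of the K\"ahler examples in \cite{LV,DL}, with a different proof. We do not decide whether singularities occur, for $2k>n$, when $f$ is a prescribed large function.

The mechanism behind Theorem \ref{T2} is the following. When $2k>n$, the average of two admissible functions need not be admissible. On the other hand, if a solution $u$ is $C^1$, then $\min_tu$ is weakly admissible. We choose boundary data that force $\min_t u$ to be close to a non-admissible average. The minimum principle used here is of Kiselman type; see \cite{Ki,DR,RW}. The link between regularity and a convexity property of the admissible class is in the spirit of Loeper's work \cite{Lo} on optimal transport.

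Theorem \ref{T3} rests on two refinements of the concavity theorem of \cite{HXZ}, given in Section 2. Section 3 contains the a priori estimates and the proofs of Theorems \ref{T1} and \ref{T3}. Theorems \ref{T2} and \ref{T4}(i) are proved in Section 4, and Theorem \ref{T4}(ii) in the Appendix.

\section{Concavity}

We use the standard facts that $\G$ is an open convex cone, that it is a component of $\{\sigma_k>0\}$, and that it is stable under adding nonnegative matrices. On $\G$ we have $T_{k-1}>0$, $\sigma_k^{1/k}$ is concave, and $|r|\le\sigma_1(r)$ because $k\ge2$. Also
\begin{equation}\label{rank1}
\sigma_k(r-Y\otimes Y)=\sigma_k(r)-\langle T_{k-1}(r),Y\otimes Y\rangle .
\end{equation}
An $n\times n$ matrix is regarded as a matrix $R$ with $a=0$, $p=0$. We write $e=dt\otimes dt$ and $I=e+g$, and $D=(\p_t,\nabla)$. Greek indices run from $0$ to $n$.

\begin{prop}[{\cite[Section 2]{HXZ}}]\label{hxz}
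The set $\cS$ is a convex cone on which $F_k^{1/(k+1)}$ is concave. For every symmetric $R$, the polynomial $s\mapsto F_k(R+sI)$ has only real roots.
\end{prop}

The cone $\cS$ is open, $F_k=0$ on $\p\cS$, and $\Sb$ contains $\Gb$ and all nonnegative matrices. By concavity and homogeneity, $F_k^{1/(k+1)}$ is superadditive on $\Sb$ and
\begin{equation}\label{garding}
F_k^{\alpha\beta}(R)P_{\alpha\beta}\ge(k+1)F_k(R)^{\frac k{k+1}}F_k(P)^{\frac1{k+1}}\qquad(R\in\cS,\ P\in\Sb),
\end{equation}
where $F_k^{\alpha\beta}=\p F_k/\p R_{\alpha\beta}$.

For $b\in\R^n$ let $R_b=r-b\otimes p-p\otimes b+a\,b\otimes b$. For $a>0$ let $W=r-a^{-1}p\otimes p$, so that $R_b=W+a(b-p/a)\otimes(b-p/a)$.

\begin{lemma}\label{schur}
We have $\cS=\{a>0,\ W\in\G\}$, and $F_k=a\,\sigma_k(W)$ on $\cS$. Moreover, $R\in\Sb$ if and only if $a\ge0$ and $R_b\in\Gb$ for all $b$.
\end{lemma}

\begin{proof}
The formula for $F_k$ is \eqref{rank1}. If $R\in\cS$, then $a>0$. By \eqref{rank1}, $\sigma_k$ is affine, hence positive, on the segment from $r$ to $W$, so $W\in\G$. The converse follows from $r\ge W$. Since $R_b\ge W$, the stated conditions hold on $\cS$, and so on $\Sb$. If they hold for $R$, then $(R+sI)_b\ge R_b+sg$ lies in $\G$ for all $b$ and $s>0$. Hence $R+sI\in\cS$.
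\end{proof}

Differentiating $F_k=a\sigma_k(W)$, with $T=aT_{k-1}(W)>0$ and $b=p/a$, gives
\begin{equation}\label{form}
F_k^{\alpha\beta}Z_\alpha Z_\beta=a^{-1}F_k\,Z_0^2+T(Z'-Z_0b,Z'-Z_0b),\qquad Z=(Z_0,Z').
\end{equation}

\begin{lemma}\label{refined}
Let $R\in\cS$ and $F=F_k(R)$. Along any straight line through $R$,
\begin{equation}\label{second}
\ddot F\le\frac{k-1}k\frac{\dot F^2}F+\frac2k\frac{\dot a}a\dot F-\frac{k+1}k\frac{\dot a^2}{a^2}F\le\frac k{k+1}\frac{\dot F^2}F .
\end{equation}
Moreover,
\begin{equation}\label{trace}
\sum_\alpha F_k^{\alpha\alpha}\ge c(n,k)\,(a+\sigma_1(r))^{1/k}F^{(k-1)/k}.
\end{equation}
\end{lemma}

\begin{proof}
Along the line, $\ddot W=-2a^{-1}(\dot p-\dot ab)\otimes(\dot p-\dot ab)\le0$, where $b=p/a$. So $G=\sigma_k^{1/k}(W)$ is concave. Since $F=aG^k$, we get
\[
\frac{\ddot F}F\le2\frac{\dot a}a\lambda+\frac{k-1}k\lambda^2,\qquad\lambda=k\frac{\dot G}G=\frac{\dot F}F-\frac{\dot a}a .
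\]
This is the first inequality in \eqref{second}. The second follows by maximizing over $\dot a/a$.

By Proposition \ref{hxz}, $F_k(R+sI)=\binom nk\prod_{i=0}^k(s+\nu_i)$ with real $\nu_0\ge\dots\ge\nu_k$. The $\nu_i$ are positive because $R+sI\in\cS$ for $s\ge0$. The coefficient of $s^k$ gives $\sum\nu_i=a+\frac kn\sigma_1(r)$. Differentiating at $s=0$,
\[
\sum_\alpha F_k^{\alpha\alpha}=F\sum_i\nu_i^{-1}\ge kF(\nu_1\cdots\nu_k)^{-1/k}\ge k\,\nu_0^{1/k}F^{(k-1)/k},
\]
which proves \eqref{trace}.
\end{proof}

The threshold $2k=n$ enters through a single fact. Since $\sigma_j(-1,1,\dots,1)=\binom nj\frac{n-2j}n$, we have, for $Y\ne0$,
\begin{equation}\label{N}
N(Y)\in\Gb\iff 2k\le n .
\end{equation}
As $N$ is quadratic, for $\rho=u-v$ and a function $m$ of one variable,
\begin{equation}\label{comp}
R[v+m(\rho)]=m'R[u]+(1-m')R[v]+m''D\rho\otimes D\rho+m'(1-m')N(\nabla\rho).
\end{equation}
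Let $u,v\in\cC_k^+$ and $j\ge1$. The function $j^{-1}\log(e^{ju}+e^{jv})$ corresponds to $m''=jm'(1-m')$, so that
\begin{equation}\label{soft}
A_{v+m(\rho)}\ge m'A_u+(1-m')A_v .
\end{equation}
Hence it is admissible, for every $k$. For $j=1$ this is the convexity observed in \cite{Via}.

\section{Existence and uniqueness}

For $0\le\epsilon\le\frac12$, let $R^\epsilon$ be the matrix $R$ with $p$ replaced by $(1-\epsilon)p$. This map preserves $\cS$ and the nonnegative matrices, and it does not decrease $F_k$ on $\cS$. We work on $X_\ell=[0,\ell]\times M$, $0<\ell\le1$, with a smooth solution of
\begin{equation}\label{eps}
F_k(R[u]^\epsilon)=f>0,\qquad R[u]^\epsilon\in\cS,\qquad u(0,\cdot)=u_0,\quad u(\ell,\cdot)=u_1 .
\end{equation}
For $\epsilon>0$ this is, up to normalization, the perturbed equation of \cite{GS}. The parameter $\ell$ is needed only for Theorem \ref{T3}(b).

Let $v=\log\big((1-t/\ell)e^{u_0}+(t/\ell)e^{u_1}\big)$. By \eqref{soft} we can fix $\Lambda\geq 1$ with
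\begin{equation}\label{Lambda}
\|v\|_{C^4(X_\ell)}\le\Lambda,\qquad A_v-\Lambda^{-1}g\in\G,\qquad f+|\nabla f^{1/(k+1)}|\le\Lambda .
\end{equation}
Unless we say otherwise, the positive constants below depend only on $g,k,\Lambda$. In particular they are independent of $\ell$, $\epsilon$ and $\inf f$.

Let $F^{\alpha\beta}$ be the derivative of $R\mapsto F_k(R^\epsilon)$ at $R[u]$, and set
\[
Q(Z)=F^{\alpha\beta}Z_\alpha Z_\beta,\qquad T=(F^{ij})_{1\le i,j\le n},\qquad\cT=F^{00}+\tr T .
\]
The linearized operator is
\[
\cL\phi=F^{\alpha\beta}\phi_{\alpha\beta}+2T(\nabla u,\nabla\phi)-\langle\nabla u,\nabla\phi\rangle\tr T .
\]
It satisfies $\cL\,m(\phi)=m'\cL\phi+m''Q(D\phi)$ and $\cL(t(\ell-t))=-2F^{00}$. The form $Q$ is $1-\epsilon$ times the positive form \eqref{form} at $R[u]^\epsilon$, plus $\epsilon$ times its block diagonal part. Therefore
\begin{equation}\label{TQ}
T(Z',Z')\le2Q(Z)+2Z_0^2F^{00},\qquad\epsilon\,T(Z',Z')\le Q(Z).
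\end{equation}
Since $\sigma_1(W)>0$, we have $(1-\epsilon)^2|\nabla u_t|^2\le u_{tt}\sigma_1(A_u)$. With \eqref{form}, this gives
\begin{equation}\label{mixed}
|\nabla u_t|^2\le 4u_{tt}\sigma_1(A_u),\qquad|F^{0i}|\,|\nabla u_t|\le\sigma_1(A_u)\tr T .
\end{equation}
Finally, \eqref{garding} with $P=I$ gives $\cT\ge cf^{k/(k+1)}$, and hence $|\nabla f|\le C\cT$.

\subsection{$C^0$ estimates}
Let $\delta=1/(2\Lambda)$ and $\underline u=v-Kt(\ell-t)$. Choose $K$ so large that $R[\underline u]-\delta I$ lies in $\cS$ and $F_k(R[\underline u]-\delta I)\ge\Lambda$. Put $\varphi=u-\underline u$. By \eqref{garding},
\[
F^{\alpha\beta}(R[\underline u]-\delta I)_{\alpha\beta}\ge(k+1)f=F^{\alpha\beta}R[u]_{\alpha\beta}.
\]
Expanding the quadratic term $N$, we obtain
\begin{equation}\label{Lphi}
\cL\varphi=F^{\alpha\beta}(R[u]-R[\underline u])_{\alpha\beta}-\langle T,N(\nabla\varphi)\rangle\le-\delta\cT-\langle T,N(\nabla\varphi)\rangle .
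\end{equation}

\begin{prop}\label{c0}
We have $0\le\varphi\le Kt(\ell-t)$ and $|u_t|\le C$.
\end{prop}

\begin{proof}
By \eqref{Lphi}, $\varphi$ has no interior minimum, so $\varphi\ge0$. Since $u_{tt}>0$, we have $u\le(1-t/\ell)u_0+(t/\ell)u_1\le v$, and also $\underline u_t(0,\cdot)\le u_t\le\underline u_t(\ell,\cdot)$.
\end{proof}

\subsection{$C^1$ estimates}
The following barrier is a variant of the one in \cite{GS,HXZ}.

\begin{lemma}\label{barrier}
Let $B=2\sup\varphi_t^2$ and $\Phi=1-e^{-2\varphi}+Bt(\ell-t)$. Then $0\le\Phi\le Ct(\ell-t)$, $|\Phi_t|\le C$, and
\[
\cL\Phi\le-c\,(\cT+|\nabla\varphi|^2\tr T).
\]
\end{lemma}

\begin{proof}
By \eqref{Lphi} and \eqref{TQ},
\[
\cL(1-e^{-2\varphi})=2e^{-2\varphi}\big(\cL\varphi-2Q(D\varphi)\big)\le2e^{-2\varphi}\big(-\delta\cT-\tfrac12|\nabla\varphi|^2\tr T+2\varphi_t^2F^{00}\big).
\]
The last term is absorbed by $\cL(Bt(\ell-t))=-2BF^{00}$. Now apply Proposition \ref{c0}.
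\end{proof}

Extend a unit vector $\xi\in T_xM$ by parallel transport along the geodesics issuing from $x$. Then $\nabla\xi=0$ and $|\nabla^2\xi|\le C$ at $x$. Differentiating \eqref{eps} and commuting derivatives, we get at $(t,x)$
\begin{equation}\label{first}
\cL(\xi u)=\xi f+O\big((1+|\nabla u|)\tr T\big).
\end{equation}

\begin{prop}\label{c1}
We have $|\nabla\varphi|\le Ct(\ell-t)$. In particular $|\nabla u|\le C$.
\end{prop}

\begin{proof}
Suppose that $|\nabla\varphi|-C'\Phi$ has a positive maximum. It is attained at an interior point. Take $\xi=\nabla\varphi/|\nabla\varphi|$ there, extended as above. Then $\xi\varphi-C'\Phi$ has a local maximum at the same point. By \eqref{first} and \eqref{Lambda},
\[
\cL(\xi\varphi)\ge-C(\cT+|\nabla\varphi|\tr T)\ge-2C(\cT+|\nabla\varphi|^2\tr T).
\]
This contradicts Lemma \ref{barrier} when $C'$ is large.
\end{proof}

\subsection{$C^2$ estimates}

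\subsubsection{\bf Boundary estimates}
On $\p X_\ell$ the Hessian $\nabla^2u$ is prescribed, and Proposition \ref{c1} bounds $\nabla u_t$. Since $\sigma_k(A_u)\ge c$ there, the equation bounds $u_{tt}$. Thus $|D^2u|\le C$ on $\p X_\ell$.

\subsubsection{\bf Interior estimates}
Put $h=f^{1/k}$, and assume in addition that $\|h\|_{C^2}\le\Lambda$. As $M$ is closed and $h\ge0$, Taylor's formula along geodesics gives
\begin{equation}\label{glaeser}
|\nabla h|^2\le Ch .
\end{equation}
Note that \eqref{glaeser} also bounds $\nabla f^{1/(k+1)}$, as required in \eqref{Lambda}. The analogue of \eqref{glaeser} for $h_t$ is false, as $h=t$ shows. This is why we need the first inequality in \eqref{second}.

We consider three cases:
\begin{enumerate}
\item[(A)] $\epsilon=0$ and $2k\le n$;
\item[(B)] $\epsilon=0$ and $\ell\sup u_{tt}^2\le1$;
\item[(C)] $\epsilon>0$. In this case the constants may also depend on $\epsilon$ and $\inf f$.
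\end{enumerate}

\begin{lemma}\label{utt}
In each of these cases, $u_{tt}\le C_1$ for a constant $C_1\ge1$.
\end{lemma}

\begin{proof}
Write $a=u_{tt}$. Differentiating \eqref{eps} twice in $t$ gives
\[
\cL a=f_{tt}-\ddot F+2\langle T,N(\nabla u_t)\rangle,
\]
where $\ddot F$ is the second derivative of $F_k$ in the direction $\p_tR[u]^\epsilon$. Since $f_{tt}-\frac{k-1}kf_t^2/f=kh^{k-1}h_{tt}$ and $f_t=kh^{k-1}h_t$, the first inequality in \eqref{second} yields
\begin{equation}\label{La}
\cL a\ge-Ch^{k-1}(1+|a_t|/a)+2\langle T,N(\nabla u_t)\rangle .
\end{equation}
Let $a_*=0$ in case (A) and $a_*=\sup a$ in case (B). The last term of \eqref{La} is at least $-2a_*^2F^{00}$. In case (A) this follows from \eqref{N} and \eqref{garding}. In case (B) it follows from $T(\nabla u_t,\nabla u_t)\le a^2F^{00}$, a consequence of \eqref{form}.

Consider $a-\Phi-a_*^2t(\ell-t)$. At an interior maximum we have $|a_t|\le|\Phi_t|+a_*^2\ell\le C$. Hence, by Lemma \ref{barrier} and \eqref{trace},
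\[
0\ge c\cT-Ch^{k-1}(1+a^{-1})\ge h^{k-1}\big(c'a^{1/k}-C-Ca^{-1}\big).
\]
This bounds $a$ at that point. Together with the boundary estimate, it gives $\sup a\le C+a_*^2\ell^2/4\le C+1$.

In case (C), the second inequality in \eqref{second} gives $\cL a\ge-C-2T(\nabla u_t,\nabla u_t)$. By \eqref{TQ},
\[
\cL(u_t^2)=2u_tf_t+2Q(Du_t)\ge-C+2\epsilon T(\nabla u_t,\nabla u_t).
\]
Since now $\cT\ge c$, the function $a+\epsilon^{-1}u_t^2-C'\Phi$ has no interior maximum when $C'$ is large.
\end{proof}

\begin{prop}\label{c2}
In each of the three cases, $|D^2u|\le C$ on $X_\ell$.
\end{prop}

\begin{proof}
By \eqref{mixed} and $|A_u|\le\sigma_1(A_u)$, it suffices to bound $\Delta u$ from above. Apply $\Delta$ to \eqref{eps}. Commuting derivatives produces terms of size $(1+|\nabla^2u|)\tr T$ and $|F^{0i}||\nabla u_t|$, and \eqref{mixed} bounds the second by the first. By \eqref{glaeser},
\[
\Delta f-\frac k{k+1}\frac{|\nabla f|^2}f=kh^{k-1}\Delta h-\frac k{k+1}h^{k-2}|\nabla h|^2\ge-Ch^{k-1}.
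\]
So \eqref{second} gives
\[
\cL\Delta u\ge J-C(1+|\nabla^2u|)\tr T-Ch^{k-1},
\]
where
\[
J=2\sum_i\langle T,N(\nabla u_i)\rangle=|\nabla^2u|^2\tr T-2\sum_iT(\nabla u_i,\nabla u_i).
\]
With $E=\sum_iQ(Du_i)$, formula \eqref{first} gives $\cL|\nabla u|^2\ge2E-C\cT$.

In cases (A) and (B) we adapt the test function of \cite{He,HXZ}. Let $\gamma=1/C_1$ in case (A), where $J\ge0$ by \eqref{N}, and let $\gamma=1$ in case (B). Put $\mu=\sup|\nabla u_t|^2$. In both cases, by \eqref{TQ},
\[
J\ge\gamma J\ge\gamma|\nabla^2u|^2\tr T-4E-4\gamma\mu F^{00}.
\]
Hence, for large $C'$, the function $H=\Delta u+2|\nabla u|^2-C'\Phi-2\gamma\mu\,t(\ell-t)$ satisfies
\begin{equation}\label{LH}
\cL H\ge\big(\gamma|\nabla^2u|^2-C|\nabla^2u|-C\big)\tr T+\big(\cT-Ch^{k-1}\big).
\end{equation}
At an interior maximum of $H$, one of the two brackets is nonpositive. If it is the first, $\nabla^2u$ is bounded there. If it is the second, \eqref{trace} bounds $\sigma_1(A_u)$ there. Consequently
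\[
\sup\Delta u\le C+\tfrac12\gamma\ell^2\mu .
\]
As $\epsilon=0$, we have $\mu\le\sup u_{tt}\cdot(\sup\Delta u+C)$. In both cases $\gamma\ell^2\sup u_{tt}\le1$. Therefore $\sup\Delta u\le C$.

In case (C), \eqref{TQ} gives $J\ge|\nabla^2u|^2\tr T-2E/\epsilon$. So \eqref{LH} holds with $\gamma=1$ for $H=\Delta u+\epsilon^{-1}|\nabla u|^2-C'\Phi$, and the bound follows in the same way.
\end{proof}

\subsection{The existence and uniqueness}

\begin{prop}\label{solve}
Let $f>0$ be smooth, and assume \eqref{Lambda} and $\|f^{1/k}\|_{C^2}\le\Lambda$. Problem \eqref{eps} has a smooth solution if $\epsilon>0$. It also has one if $\epsilon=0$ and either $2k\le n$ or $\ell\le\ell_0(g,k,\Lambda)$. For $\epsilon=0$ the solution satisfies $\|u\|_{C^2}\le C$.
\end{prop}

\begin{proof}
Let $h_0=F_k(R[\underline u]^\epsilon)^{1/k}$, and consider the right-hand sides $((1-s)h_0+sh)^k$ for $0\le s\le1$. They satisfy our assumptions with a larger constant $\Lambda'(g,k,\Lambda)$, and $\underline u$ solves the problem for $s=0$.

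The set of $s$ for which there is a solution is open, since $\cL$ is elliptic and has no term of order zero. By Proposition \ref{c2}, $R[u]^\epsilon$ stays in a compact subset of $\cS$. The Evans-Krylov estimates up to the boundary and Schauder theory \cite[Chapter 17]{GT} then show that the set is closed.

In case (B) the hypothesis $\ell\sup u_{tt}^2\le 1$ must be maintained along the path. Enlarge $C_1$ so that $\underline u_{tt}\le C_1$, take $\ell_0<C_1^{-2}$, and consider only solutions with $u_{tt}\le C_1$. This condition is closed. It is also open, because nearby solutions satisfy (B) and Lemma \ref{utt} applies to them.
\end{proof}

The uniqueness proof in \cite{HXZ} approximates a solution by smooth subsolutions and uses $2k\le n$. We double the variables instead, after an exponential perturbation of the kind used in \cite{LNW}.

\begin{prop}\label{comparison}
Let $u$ be a subsolution and $w$ a supersolution on $X$, for the same continuous $f\ge0$. Suppose that one of them is Lipschitz. If $u\le w$ on $\p X$, then $u\le w$ on $X$.
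\end{prop}

\begin{proof}
Adding a constant to both functions, assume $u\ge0$. Let $L-2$ be the Lipschitz constant in question. Choose $\delta>0$ and then $B\ge2$ so that
\[
P=A+\big(B-8(L+1)^2\big)e\quad\text{satisfies}\quad P-\delta I\in\cS,\qquad F_k(P-\delta I)\ge\sup f .
\]
For $0<\eta\le1/(2B)$ let $\tilde u=u+\eta(e^{-2u}+Bt^2)$.

Suppose that $\phi$ touches $\tilde u$ from above at an interior point where $|\phi_t|\le L$. Locally $\phi=\psi+\eta(e^{-2\psi}+Bt^2)$, where $\psi$ touches $u$ from above and $|\psi_t|\le2(L+1)$ at that point. Put $\kappa=2\eta e^{-2u}\le2\eta$. By \eqref{comp} and the inequality $\nabla\psi\otimes\nabla\psi\le2D\psi\otimes D\psi+2\psi_t^2e$,
\begin{align*}
R[\phi]&=(1-\kappa)R[\psi]+\kappa A+2\kappa D\psi\otimes D\psi+\kappa(1-\kappa)N(\nabla\psi)+2\eta Be\\
&\ge(1-\kappa)R[\psi]+\kappa P .
\end{align*}
With $\delta_0=\delta\min_X\kappa>0$, concavity gives
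\begin{equation}\label{strict}
R[\phi]-\delta_0I\in\Sb,\qquad F_k(R[\phi]-\delta_0I)\ge f .
\end{equation}

Assume $\max(u-w)>0$. For small $\eta$, the function $\tilde u-w$ attains its maximum at an interior point $z_0$. In product coordinates near $z_0$, let $(z_j,z_j')$ maximize
\[
\tilde u(z)-w(z')-\tfrac j2|z-z'|^2-|z-z_0|^4 .
\]
Then $z_j,z_j'\to z_0$ and $j|z_j-z_j'|^2\to0$. By the Lipschitz assumption, $q_j=j(z_j-z_j')$ is bounded, and its $t$-component is at most $L-1+o(1)$ in absolute value. The theorem on sums \cite[Theorem 3.2]{CIL} gives matrices $Y_j,Y_j'$ with
\[
(q_j+o(1),Y_j+o(1))\in\bar J^{2,+}\tilde u(z_j),\qquad(q_j,Y_j')\in\bar J^{2,-}w(z_j'),
\]
and $Y_j(\zeta,\zeta)-Y_j'(\zeta',\zeta')\le3j|\zeta-\zeta'|^2$ for all $\zeta,\zeta'$.

Let $R_j,R_j'$ be the values of $R[\,\cdot\,]$ on these two jets, written in a smooth orthonormal frame that begins with $\p_t$ and is independent of $t$. Take for $\zeta,\zeta'$ vectors at $z_j,z_j'$ with equal components in this frame. As $q_j$ is bounded, we get $R_j\le R_j'+o(1)I$. Now \eqref{strict} holds for $R_j$. Hence, for large $j$, we have $R_j'\in\cS$ and
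\[
F_k(R_j')^{\frac1{k+1}}\ge f(z_j)^{\frac1{k+1}}+\tfrac12\delta_0F_k(I)^{\frac1{k+1}}>f(z_j')^{\frac1{k+1}} .
\]
This contradicts the assumption that $w$ is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\ell=1$. Choose smooth $f_j>0$ converging uniformly to $f$, with $\nabla f_j^{1/(k+1)}$ uniformly bounded. Solve \eqref{eps} with right-hand side $f_j$ and $\epsilon=\epsilon_j\downarrow0$. By Propositions \ref{c0} and \ref{c1}, the solutions are uniformly Lipschitz, so a subsequence converges uniformly. The map $R\mapsto R^\epsilon$ preserves order and tends to the identity as $\epsilon\to 0$. The usual stability argument therefore shows that the limit is a solution. By Proposition \ref{comparison}, any other solution coincides with it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{glaeser}, Theorem \ref{T1} applies. Approximate $h=f^{1/k}$ uniformly by smooth positive functions whose $C^2$ norms are at most $C\|h\|_{C^{1,1}}+o(1)$. By stability and uniqueness, it suffices to treat smooth $f>0$. Case (a) is then Proposition \ref{solve} with $\ell=1$ and $\epsilon=0$.

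In case (b) let $\eta_0=\ell^3$, and replace $u(t,x)$ by $u(t/\ell,x)$ on $X_\ell$. Then $h$ is replaced by $\ell^{-2/k}h(t/\ell,x)$, whose $C^2$ norm is bounded independently of $\ell$. Also
\[
v=u_0+\log\big(1+t\,(e^{u_1-u_0}-1)/\ell\big).
\]
So for all small $\ell$, the assumptions of Proposition \ref{solve} hold with a constant $\Lambda$ depending only on $g,k,u_0$. It remains to fix $\ell\le\ell_0$.
\end{proof}

\section{Singular solutions}

\subsection{A minimum principle}
Call $w\in C^0(M)$ \emph{weakly admissible} if $A_\psi\in\Gb$ at each local maximum of $w-\psi$, for all $\psi\in C^2$.

\begin{lemma}\label{minimum}
\textup{(1)} If $u$ is a subsolution and $u\in C^1((0,1)\times M)$, then $w=\min_tu(t,\cdot)$ is weakly admissible.

\textup{(2)} If $w$ is weakly admissible and $\tau\in\R$, then $w(x)+\tau t$ is a subsolution for $f=0$.
\end{lemma}

\begin{proof}
(1) Suppose that $w-\psi$ has a local maximum at $x_0$ and $A_\psi(x_0)\notin\Gb$. We may assume that the maximum is strict. In coordinates near $x_0$, choose a constant symmetric matrix $S^{ij}$ that is nonnegative on $\Gb$ at $x_0$ and negative on $A_\psi(x_0)$. After adding a small multiple of $g^{ij}(x_0)$, it is strictly positive on $\Gb\setminus\{0\}$, and in particular positive definite. So there is a closed coordinate ball $\bar B$ about $x_0$, near which
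\begin{equation}\label{S}
S^{ij}r_{ij}\ge0\quad\text{for }r\in\Gb,\qquad S^{ij}(A_\psi)_{ij}\le-c<0,
\end{equation}
and on which $x_0$ is the only maximum point of $w-\psi$.

Define $H$ by $S^{ij}(A_\phi)_{ij}=S^{ij}\p_i\p_j\phi+H(x,\p_x\phi)$. Since $u$ is $C^1$, the function $G=H(x,\p_xu)$ is continuous for $0<t<1$. For $b\in\R^n$ let $\mathcal D_b=S^{ij}(\p_i-b_i\p_t)(\p_j-b_j\p_t)$. By Lemma \ref{schur} and \eqref{S},
\[
(\mathcal D_b+s\p_t^2)u\ge-G\qquad(b\in\R^n,\ s>0)
\]
in the viscosity sense. Each of these operators is the Laplacian in suitable linear coordinates. So the inequality holds in the sense of distributions, and it passes to the mollifications $u^\delta,G^\delta$. Letting $s\to0$ and $s\to\infty$, we get $\mathcal D_bu^\delta\ge-G^\delta$ for all $b$, and $u^\delta_{tt}\ge0$.

Let $\beta(t)=-\log(t(1-t))$. As $\eta\downarrow0$, the functions $w_\eta=\min_t(u+\eta\beta)$ converge uniformly to $w$. Fix $\eta$ so small that the maximum of $w_\eta-\psi$ over $\bar B$ is not attained on $\p B$. The minimizing values of $t$ lie in the interior of a compact interval $J\subset(0,1)$.

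For small $\delta$, the function $U=u^\delta+\eta\beta$ has $U_{tt}>0$, and it attains its minimum over $J$ at an interior point $t(x)$. So $w^\delta(x)=U(t(x),x)$ is smooth. At $(t(x),x)$, with $b=\p_xU_t/U_{tt}$,
\[
\p_xw^\delta=\p_xu^\delta,\qquad S^{ij}\p_i\p_jw^\delta=\mathcal D_bU\ge-G^\delta .
\]
For small $\delta$, the function $w^\delta-\psi$ has a maximum point $x_\delta\in B$, and there $\p_xu^\delta=\p_x\psi$. Since $\p_xu^\delta\to\p_xu$ and $G^\delta\to G$ uniformly on $J\times\bar B$, we have $G^\delta=H(x_\delta,\p_x\psi)+o(1)$ at $(t(x_\delta),x_\delta)$. Hence $S^{ij}(A_\psi)_{ij}(x_\delta)\ge-o(1)$, contrary to \eqref{S}.

(2) Let $\phi$ touch $w+\tau t$ from above at $(t_0,x_0)$. There $\phi_t=\tau$ and $\phi_{tt}\ge0$. In normal coordinates at $x_0$, the function $\psi(x)=\phi(t_0-b\cdot x,x)-\tau(t_0-b\cdot x)$ touches $w$ from above, and $A_\psi(x_0)=R[\phi]_b$. Now apply Lemma \ref{schur}.
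\end{proof}

\subsection{The case $2k>n$}
We need to prescribe the Schouten tensor at one point. The logarithmic cutoff used for this is standard; see \cite{BH} for a general principle.

\begin{lemma}\label{flex}
Let $v\in\cC_k^+$ and $x_0\in M$, and let $r\in\G$ be a tensor at $x_0$. There is $\phi\in\cC_k^+$, arbitrarily close to $v$ in $C^1$, with the same $1$-jet as $v$ at $x_0$ and with $A_\phi(x_0)=r$.
\end{lemma}

\begin{proof}
In normal coordinates at $x_0$ let $q(x)=\frac12(r-A_v(x_0))(x,x)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_j=\chi(-j^{-1}\log|x|)$. Then $\chi_j$ is supported in $\{|x|\le e^{-j}\}$, and $|x||\nabla\chi_j|+|x|^2|\nabla^2\chi_j|\le C/j$. So $\chi_jq\to0$ in $C^1$, and on its support
\[
A_{v+\chi_jq}=(1-\chi_j)A_v(x_0)+\chi_jr+o(1).
\]
The segment from $A_v(x_0)$ to $r$ is a compact subset of $\G$. Take $\phi=v+\chi_jq$ with $j$ large.
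\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cU$ be the $C^0$-interior of the set of pairs that have the stated property. We must show that it is $C^1$-dense. Fix $u_0^*,u_1^*\in\cC_k^+$ and $0<\eta<1$. Adding a constant to $u_1$ adds a multiple of $t$ to the solutions. So we may assume that $u_0^*\ge u_1^*$, with equality at some point $x_0$.

\emph{Step 1: a non-admissible average.}
Choose $\zeta$ with $\zeta(x_0)=0$ and $\nabla\zeta(x_0)\ne0$, so small in $C^2$ that $u_1^*\pm\zeta\in\cC_k^+$ and $\|\zeta\|_{C^1}<\eta/2$. By \eqref{N} there is $\delta>0$ with $\delta g+N(\nabla\zeta(x_0))\notin\Gb$. Apply Lemma \ref{flex} to $u_1^*\pm\zeta$, with $r=\delta g$. We obtain $\phi^\pm\in\cC_k^+$ with $\|\phi^\pm-u_1^*\|_{C^1}<\eta$. Put
\[
\rho=\phi^+-\phi^-,\qquad\bar\phi=\tfrac12(\phi^++\phi^-).
\]
Then $\rho(x_0)=0$, and \eqref{comp} gives $A_{\bar\phi}(x_0)=\delta g+N(\nabla\zeta(x_0))\notin\Gb$.

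Choose a normal coordinate ball $B=\{|x|<\varrho\}$ about $x_0$ such that $A_{\bar\phi}\notin\Gb$ and $u_0^*-u_1^*<\eta$ on $\bar B$. Then choose $\gamma>0$ and $0<\tau<\eta$ so small that $\gamma\tau\le\frac12$ and
\begin{equation}\label{psi}
\psi=\bar\phi+\gamma(\rho^2-\tau^2)+\tau|x|^2/\varrho^2\quad\text{satisfies}\quad A_\psi\notin\Gb\ \text{ on }\bar B .
\end{equation}
Set $\omega=\gamma\tau^2/2$ and
\[
V_\pm=\phi^\pm\pm\tau(t-\tfrac12),\qquad V=\max(V_+,V_-)=\bar\phi+\big|\tfrac12\rho+\tau(t-\tfrac12)\big| .
\]

\emph{Step 2: an open set of singular pairs.}
Suppose that $u_0,u_1\in\cC_k^+$ satisfy
\begin{equation}\label{open}
u_i>V(i,\cdot)\ \text{ on }M,\qquad u_i<V(i,\cdot)+\omega\ \text{ on }\bar B\qquad(i=0,1).
\end{equation}
These conditions are $C^0$-open. Let $s_0=\omega\min_{M,\pm}\sigma_k(A_{\phi^\pm})$, let $0\le f\le s_0$, and let $u$ be a solution.

The smooth functions $V_\pm-\omega t(1-t)$ have $R[\,\cdot\,]\in\cS$ and $F_k=2\omega\sigma_k(A_{\phi^\pm})>f$. They lie below $u$ on $\p X$. Since $u$ is a supersolution, they lie below $u$ on all of $X$. Hence $w=\min_tu$ satisfies $w\ge\bar\phi-\omega/4$, and in particular
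\[
(w-\psi)(x_0)\ge\gamma\tau^2-\omega/4>\omega .
\]
Let $\Omega=\{x\in B:|\rho(x)|<\tau\}$, an open set containing $x_0$. On $\bar\Omega$, by \eqref{open},
\[
w\le\min(u_0,u_1)\le\bar\phi+\tfrac12(\tau-|\rho|)+\omega .
\]
At a point of $\p\Omega$ where $|\rho|=\tau$, this gives $w-\psi\le\omega$. At a point of $\p\Omega$ where $|x|=\varrho$, it gives $w-\psi\le\tau/2+\omega+\gamma\tau^2-\tau\le\omega$. So $w-\psi$ has a local maximum in $\Omega$. By \eqref{psi}, $w$ is not weakly admissible, and by Lemma \ref{minimum}, $u\notin C^1((0,1)\times M)$. Thus every pair satisfying \eqref{open} lies in $\cU$.

\emph{Step 3: density.}
Define
\begin{align*}
u_0&=j^{-1}\log\big(e^{jV_+(0,\cdot)}+e^{jV_-(0,\cdot)}+e^{j(u_0^*-3\eta)}\big),\\
u_1&=j^{-1}\log\big(e^{jV_+(1,\cdot)}+e^{jV_-(1,\cdot)}\big).
\end{align*}
These functions are admissible by \eqref{soft}. We have $|V_\pm-u_1^*|<2\eta$, and so $u_0^*-3\eta<V(0,\cdot)$ on $\bar B$. Therefore \eqref{open} holds for large $j$, and $|u_i-u_i^*|\le4\eta$.

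The gradient $\nabla u_1$ is a convex combination of $\nabla\phi^\pm$, and $\nabla u_0$ is a convex combination of $\nabla\phi^\pm$ and $\nabla u_0^*$. Where $u_0^*-u_1^*\ge6\eta$, the weights of $\nabla\phi^\pm$ in $\nabla u_0$ tend to zero uniformly as $j\to\infty$. Elsewhere $|\nabla(u_0^*-u_1^*)|\le C\sqrt\eta$, by the inequality \eqref{glaeser} for the nonnegative function $u_0^*-u_1^*$. So $\|u_i-u_i^*\|_{C^1}\le C\sqrt\eta$ for large $j$, with $C$ independent of $\eta$.
\end{proof}

\subsection{The case $2k\le n$}
In this range, \eqref{N} allows us to dig a narrow well of any depth in an admissible function.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Take $\hat u_0,\hat u_1\in\cC_k^+$ whose difference is not constant, and let $\hat u\in C^{1,1}$ be the solution for $f=0$. If $\hat u_{tt}$ vanished almost everywhere, then so would $\nabla\hat u_t$, because $|p|^2\le a\sigma_1(r)$ on $\Sb$. This is impossible. So there is an interior point $(t_*,x_*)$ at which $\hat u$ is twice differentiable and $\hat u_{tt}>0$. Subtracting a multiple of $t$, and changing $\hat u_1$ accordingly, we assume $\hat u_t(t_*,x_*)=0$.

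For $\tau\ge0$ put $w_\tau=\min_t(\hat u-\tau t)$. Then $w_\tau\le w_0\le\hat u_0$, and convexity in $t$ gives $w_0(x_*)=\hat u(t_*,x_*)<\hat u_0(x_*)$. We claim that there is $u_0\in\cC_k^+$ with
\begin{equation}\label{well}
w_0\le u_0\le\hat u_0,\qquad u_0(x_*)=w_0(x_*).
\end{equation}

In normal coordinates at $x_*$, let $q$ be the first order Taylor polynomial of $\hat u(t_*,\cdot)$ plus $K|x|^2$, with $K$ large. On a small closed ball $\bar B$ about $x_*$ we have $A_q\in\G$ and $w_0\le q<\hat u_0-c$ for some $c>0$. Also $q(x_*)=w_0(x_*)$. Let $d$ be the distance from $x_*$ in the metric $\hat g=e^{-2\hat u_0}g$, and assume $d<1$ on $B$. In the metric $\hat g$ we have $\nabla^2\log d=2N(\nabla\log d)+O(1)$. Hence, near $x_*$ and for small $s>0$,
\[
A_{\hat u_0+s\log d}=A_{\hat u_0}+s(2-s)N(\nabla\log d)+O(s).
\]
Let $\chi\geq 0$ be a cutoff function supported in $B$ and equal to $1$ near $x_*$. By \eqref{N}, for small $s>0$ the function $v=\hat u_0+s\chi\log d\le\hat u_0$ is admissible on $M\setminus\{x_*\}$.

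Let $m\ge0$ be smooth and convex, with $m(y)=0$ for $y\le-c/2$ and $m(y)=y$ for $y\ge c/2$. Set $u_0=q+m(v-q)$ on $B$ and $u_0=\hat u_0$ elsewhere. This function equals $q$ near $x_*$ and $\hat u_0$ near $\p B$. It is admissible by \eqref{comp} and \eqref{N}. On $B$ we have $q\le u_0\le q+m(\hat u_0-q)=\hat u_0$, which proves \eqref{well}.

Let $u$ be the solution for $f=0$ with boundary values $u_0,\hat u_1$. By Lemma \ref{minimum}, each $w_\tau+\tau t$ is a subsolution. For $\tau\ge0$ it lies below $u$ on $\p X$, by \eqref{well}. Proposition \ref{comparison} gives
\[
w_\tau+\tau t\le u\le\hat u\qquad(\tau\ge0).
\]
For $t\ge t_*$ choose $\tau=\hat u_t(t,x_*)\ge0$. This yields $u(t,x_*)=\hat u(t,x_*)$. Next, $u(\cdot,x_*)$ is convex, is at least $w_0(x_*)$, and equals $w_0(x_*)$ at $t=0$ and at $t=t_*$. So it is constant on $[0,t_*]$. Its left second derivative at $t_*$ is therefore $0$, while its right second derivative is positive.
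\end{proof}

\section{Appendix}

We prove Theorem \ref{T4}(ii) by adding small oscillations in $t$ to a solution that degenerates at one point. Shift time to $[-\frac12,\frac12]$, use stereographic coordinates $x\in\R^n$, and write $z=(t,x)$. Let $U=u+\log\frac{1+|x|^2}2$. Then $R[u]$ equals the Euclidean expression $R_0[U]=D^2U-N(\nabla U)$. The operator $F_k$ changes only by a smooth positive factor, which affects none of the estimates below.

Since $\theta k>1$, we can fix an integer $q\ge2$ with
\begin{equation}\label{q}
\theta k(2q-2)>2q+2 .
\end{equation}
Let $U_0=\frac12t^2+|z|^{2q}$. For small $z\ne0$, the matrix $R_0[U_0]$ has $a\asymp1$, and its Schur complement $W=\nabla^2|z|^{2q}+O(|z|^{4q-4})$ has all eigenvalues comparable to $|z|^{2q-2}$. So $R_0[U_0]\in\cS$, and the corresponding right-hand side satisfies
\begin{equation}\label{base}
|D^if^\theta|\le C|z|^{\theta k(2q-2)-i}\qquad(i=0,1,2).
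\end{equation}

Fix $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi(0)=1$. For each $j$ choose $\Psi_j\in C_c^\infty(-1,1)$ with $\Psi_j''\ge-\frac12$ and $\Psi_j''(0)\ge j$. For small $r>0$ put $\delta=r^{q+1}$ and
\[
\beta_{j,r}=\delta^2\,\chi(x/r)\,\Psi_j\big((t-r)/\delta\big).
\]
On the support of $\beta_{j,r}$ we have $r/2\le|z|\le2r$. There, with constants depending on $j$ but not on $r$, the matrix $R_0[U_0+\beta_{j,r}]$ satisfies
\[
\tfrac12\le a\le C,\qquad p=O(r^q),\qquad W=\nabla^2|z|^{2q}+O(r^{2q}).
\]
So it lies in $\cS$ for small $r$, and $f\asymp r^{k(2q-2)}$. For $i=1,2$, the $i$-th derivatives of $a$, $p$ and $W$ are bounded by $C\delta^{-i}$, $Cr^q\delta^{-i}$ and $Cr^{2q-2}\delta^{-i}$ respectively. Consequently
\begin{equation}\label{bump}
|D^if^\theta|\le C_j\,r^{\theta k(2q-2)-i(q+1)}\qquad(i=0,1,2).
\end{equation}
By \eqref{q}, the right-hand side tends to $0$ with $r$.

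Choose $r_j>0$ with $r_{j+1}<r_j/5$, so small that the above holds, that \eqref{bump} is at most $1/j$, and that $|\beta_{j,r_j}|\le r_j^3$ and $|D\beta_{j,r_j}|\le r_j$. The supports are then disjoint. Let $U_1=U_0+\sum_j\beta_{j,r_j}$. Near the origin this function is $C^1$ and equals $\frac12t^2+O(|z|^3)$. For small $z\ne0$ it is smooth, with $R_0[U_1]\in\cS$. By \eqref{base} and \eqref{bump}, $f^\theta$ extends by $0$ to a $C^2$ function across the origin. On the other hand, $\p_t^2U_1(r_j,0)\ge j$.

It remains to extend $U_1$. The function $U_2=t^2+\log(1+|x|^2)$ corresponds to $u=t^2+\log2$, so $R_0[U_2]\in\cS$. For small $\varrho$ we have $U_2-U_1\ge|z|^2/4$ on $\{|z|\le\varrho\}$. Let $m$ be smooth and convex, with $m=0$ on $(-\infty,\varrho^2/16]$ and $m'=1$ on $[\varrho^2/8,\infty)$. Then $U=U_1+m(U_2-U_1)$ equals $U_1$ near the origin, and equals $U_2$ plus a constant near $|z|=\varrho$. We extend it by the latter expression. Since $2k\le n$, formulas \eqref{comp} and \eqref{N} give $R_0[U]\in\cS$ away from the origin.

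After adding a constant, we obtain a $C^1$ function $u$ on $[-\frac12,\frac12]\times S^n$ with zero boundary values. Away from one point it is a smooth solution of \eqref{GS}, with a right-hand side $f\ge0$ such that $f^\theta\in C^2$. At that point $u$ has a second order Taylor expansion with $R[u]=e\in\p\cS$, and $f=0$. So $u$ is a solution everywhere, and by Proposition \ref{comparison} it is the only one. Since $u_{tt}$ is unbounded, $u\notin C^{1,1}$. \qed

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar, B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022), 1377--1415.

\bibitem{CH} X. X. Chen, W. He, \emph{A class of fully nonlinear equations}, arXiv:1802.04985.

\bibitem{Chu} J. Chu, \emph{$C^{1,1}$ regularity of geodesics in the space of volume forms}, arXiv:1806.03065.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

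\bibitem{DL} T. Darvas, L. Lempert, \emph{Weak geodesics in the space of K\"ahler metrics}, Math. Res. Lett. 19 (2012).

\bibitem{DR} T. Darvas, Y. A. Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge-Amp\`ere equation, and rooftop obstacle problems}, arXiv:1405.6548.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GTW} P. Guan, N. S. Trudinger, X.-J. Wang, \emph{On the Dirichlet problem for degenerate Monge-Amp\`ere equations}, Acta Math. 182 (1999), 87--104.

\bibitem{GS} M. J. Gursky, J. Streets, \emph{A formal Riemannian structure on conformal classes and uniqueness for the $\sigma_2$-Yamabe problem}, arXiv:1603.07005.

\bibitem{He} W. He, \emph{The Gursky-Streets equations}, arXiv:1707.04689.

\bibitem{HXZ} W. He, L. Xu, M. Zhang, \emph{The Gursky-Streets equation and its application to the $\sigma_k$ Yamabe problem}, arXiv:1907.12313.

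\bibitem{HSX} Y. Huang, Z. Sui, M. Xie, \emph{Existence of solution to modified Gursky-Streets equation}, arXiv:2412.17437.

\bibitem{JWYY} H. Jiao, Z. Wang, J. Yan, S. Yin, \emph{The Dirichlet problem for degenerate $k$-curvature equations with nonhomogeneous boundary data}, arXiv:2612.22407.

\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem{LV} L. Lempert, L. Vivas, \emph{Geodesics in the space of K\"ahler metrics}, Duke Math. J. 162 (2013).

\bibitem{LNW} Y. Y. Li, L. Nguyen, B. Wang, \emph{Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{Lo} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem{RW} J. Ross, D. Witt Nystr\"om, \emph{The minimum principle for convex subequations}, arXiv:1806.06033.

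\bibitem{Via} J. Viaclovsky, \emph{Estimates and existence results for some fully nonlinear elliptic equations on Riemannian manifolds}, Comm. Anal. Geom. 10 (2002), 815--846.

\bibitem{Wang} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995), 841--845.

\end{thebibliography}

\end{document}
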